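\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\diff{\smallsetminus}
\newcommand\HH{\mathcal{H}}
\newcommand\btw[2]{\langle #1,#2\rangle}

\title{On the Fixed Point Property for Inverse Limits of Intervals
  with Interval-Valued Bonding Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every inverse limit of compact intervals with upper
  semicontinuous, interval-valued bonding functions has the fixed
  point property. No assumption is made on the dimension of the limit,
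  and no further assumption on the bonding functions. The same holds
  for arbitrary products of such limits, and for the cones over those
  products. This extends theorems of Hamilton and Dyer on single-valued
  bonding maps, and a theorem of Marsh on a class of tree-like limits.
\end{abstract}

\section{Introduction}

Hamilton \cite{Hamilton} proved in 1951 that every chainable
continuum, that is, every inverse limit of a sequence of arcs and
continuous maps, has the fixed point property. Dyer \cite{Dyer}
extended this to products of chainable continua. Mahavier
\cite{Mahavier}, and Ingram and Mahavier \cite{IM}, later introduced
inverse limits with upper semicontinuous set-valued bonding functions,
\[
  X = \{x \in [0,1]^{\mathbb N} \mid x_k \in f_k(x_{k+1})
  \text{ for every } k\};
\]
see \cite{Ingram} for the subject and its problems. The basic
condition that makes $X$ a continuum is that every set $f_k(t)$ be an
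interval. Does $X$ then have the fixed point property?

Such continua can have any dimension, finite or infinite. They have
trivial shape, by a theorem of Charatonik and Roe \cite{CR}, but this
does not decide the matter: there are fixed-point-free maps on
contractible continua \cite{Kinoshita} and on tree-like continua
\cite{Bellamy}. The best result we know of is due to Marsh
\cite{Marsh}. He shows that, for surjective bonding functions, $X$ has
the fixed point property provided that $X$ is tree-like and that, for
all large $k$, the graph of $f_k^{-1}$ contains the graph of an
interval-valued function. We will show that the answer is yes in all
cases. We also obtain the fixed point property for arbitrary products
of such limits and for their cones, and we allow systems that are
infinite in either direction, or in both.

The proof builds cohomological substitutes for small retractions onto
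the finite stages of the limit. Replacing retractions by homological
data is an old idea. It underlies Lefschetz's quasi-complexes
\cite{Lefschetz}, which Dyer used, and Knill's $Q$-simplicial spaces
\cite{Knill}. Our substitutes can be pictured as weighted maps in the
sense of Darbo \cite{Darbo}, and our passage to the limit is the one
familiar from Holszty\'nski's universal maps \cite{Holsztynski}. The
work lies in showing that the substitutes exist, since the finite
stages need not be locally connected.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:classes} describes the cohomology classes we use. In
Section~\ref{sec:good} we define the property of finite stages that we
will prove by induction on their length. The graph of a bonding
function is the intersection of an epigraph and a hypograph, and we
show in Section~\ref{sec:split} that the two can be handled
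independently. Section~\ref{sec:epi}, on epigraphs, is the core of the
argument. The induction is completed in Section~\ref{sec:induction},
and fixed points are obtained in Section~\ref{sec:fix}.
Section~\ref{sec:conc} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelim}

An \emph{interval} is a non-empty compact interval of $\R$, possibly a
point. We write $c_J \colon \R \to J$ for the nearest point map onto an
interval $J$. For $\alpha \neq \gamma$, $\btw\alpha\gamma$ is the
interval with endpoints $\alpha$ and $\gamma$, in either order, and
$\btw\alpha\gamma^* = \btw\alpha\gamma \diff \{\alpha\}$. We give
$\R^n$ the maximum norm.

An \emph{interval map} $f \colon I' \multimap I$ between intervals
assigns an interval $f(t) = [l(t),h(t)] \subseteq I$ to each $t\in I'$,
in such a way that the graph $\{(s,t) \mid s \in f(t)\}$ is closed.
Equivalently, $f$ is upper semicontinuous, or again, $l$ is lower
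semicontinuous and $h$ is upper semicontinuous. On every interval
$\Delta \subseteq I'$, $l$ attains its infimum and $h$ attains its
supremum. The supremum of $l$ and the infimum of $h$ need not be
attained. The set $f[\Delta] = \bigcup_{t \in \Delta} f(t)$ is the
interval $[\min_\Delta l, \max_\Delta h]$: if a point $s$ of the latter
were omitted, the open sets $\{l > s\}$ and $\{h < s\}$ would
disconnect $\Delta$.

An \emph{interval system} consists of a non-empty set $A$ of
consecutive integers, finite or not, of intervals $I_k$ for $k \in A$,
and of interval maps $f_k \colon I_{k+1} \multimap I_k$ for
$k, k+1 \in A$. Its \emph{limit} is the compact space of all
$x \in \prod_{k\in A} I_k$ such that $x_k \in f_k(x_{k+1})$ whenever
$k, k+1 \in A$. The system is \emph{surjective} if
$f_k[I_{k+1}] = I_k$ for all such $k$.

\begin{lemma}
  \label{lem:surj}
  Every interval system has the same limit as a surjective one.
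\end{lemma}
\begin{proof}
  For $k \le m$ in $A$, let $I_k^m = f_k[\cdots f_{m-1}[I_m]\cdots]$,
  with $I_k^k=I_k$. These intervals decrease as $m$ grows, so
  $J_k = \bigcap_m I_k^m$ is an interval. It contains the $k$th
  coordinate of every point of the limit, and
  $f_k[J_{k+1}] \subseteq J_k$. If $s \in J_k$, the sets
  $\{t \in I_{k+1}^m \mid s \in f_k(t)\}$ are non-empty, compact and
  decreasing, so $s \in f_k[J_{k+1}]$. We replace each $I_k$ by $J_k$.
\end{proof}

When $A = \{1,\ldots,n\}$, we call the limit $Y \subseteq \R^n$ a
\emph{Mahavier product} of \emph{length} $n$, and $I_n$ its \emph{last
  interval}. For an interval $J \subseteq I_n$, the set
$Y_J = \{y \in Y \mid y_n \in J\}$ is again a Mahavier product, and is
non-empty. We define $Y_s$, $Y_{\ge s}$ and $Y_{\le s}$ by the
conditions $y_n = s$, $y_n \ge s$ and $y_n \le s$. By compactness,
every neighborhood of $Y_{\ge s}$ contains $Y_{\ge s-\delta}$ for some
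$\delta>0$, and every neighborhood of $Y_J$ contains $Y_s$ for all $s$
close enough to $J$.

\begin{lemma}
  \label{lem:retract}
  Let $Y$ be a Mahavier product of length $n$.
  \begin{enumerate}
  \item For every interval $J \subseteq I_n$, $Y_J$ is a retract of
    $Y$.
  \item $Y$ is the intersection of a decreasing sequence of compact
    retracts of $\R^n$. In particular, $Y$ is connected.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. For $n=1$, take $c_J$. For $n>1$, let $Y'$ be the Mahavier
  product on the first $n-1$ indices, and let $J=[a,b]$. By induction
  there are retractions $r_a$ and $r_b$ of $Y'$ onto $Y'_{f_{n-1}(a)}$
  and $Y'_{f_{n-1}(b)}$. Map $(y,t) \in Y$ to $(r_a(y),a)$ if
  $t \le a$, to itself if $t \in J$, and to $(r_b(y),b)$ if $t \ge b$.
  These continuous maps are defined on closed sets and agree on the
  overlaps.

  2. Write $f_k = [l_k,h_k]$, and for $m \ge 1$ and $t \in I_{k+1}$ let
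  \[
    l_k^m(t) = \min_{u \in I_{k+1}} (l_k(u) + m|t-u|), \qquad
    h_k^m(t) = \max_{u \in I_{k+1}} (h_k(u) - m|t-u|).
  \]
  These are continuous maps into $I_k$. As $m \to \infty$, $l_k^m$
  increases to $l_k$ and $h_k^m$ decreases to $h_k$. Hence the Mahavier
  products $T_m$ of the interval maps $f_k^m=[l_k^m,h_k^m]$ decrease to
  $Y$. A retraction $x \mapsto z$ of $\R^n$ onto $T_m$ is given by
  $z_n = c_{I_n}(x_n)$ and $z_k = c_{f_k^m(z_{k+1})}(x_k)$ for
  $k=n-1,\ldots,1$.
\end{proof}

\section{Cohomology classes with supports}
\label{sec:classes}

We use singular cohomology with coefficients in $\mathbb Z/2$; see
\cite{Spanier} for the standard facts below. A \emph{support} is a
closed set $Z \subseteq \R^k \times \R^m$ whose projection to $\R^m$ is
bounded. For $U \subseteq \R^k$ open and $C \subseteq \R^k$ compact,
let
\[
  H^j(U;Z) = H^{m+j}\bigl(U \times \R^m, (U \times \R^m) \diff Z\bigr),
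  \qquad
  \HH^j(C;Z) = \varinjlim_{U \supseteq C} H^j(U;Z).
\]
There are natural maps that \emph{restrict} $U$ or $C$, and natural
maps that \emph{enlarge} $Z$. We leave both kinds implicit.

Let $\xi \in H^0(U;Z)$, $x \in U$, and let $B$ be a product of $m$
intervals that contains the projection of $Z$. Pulling $\xi$ back along
$x' \mapsto (x,x')$ gives an element of
$H^m(\R^m, \R^m \diff B) = \mathbb Z/2$, the \emph{degree} of $\xi$ at
$x$. It does not depend on $B$, and is unchanged by restriction and
enlargement. By homotopy invariance, it is locally constant in $x$.

Most of our supports will be of the following form. Given $\eps>0$,
$n \le k,m$, and compact sets $C \subseteq \R^k$, $D \subseteq \R^m$,
let
\[
  S^n_\eps(C,D) = \HH^0\bigl(C; \{(x,x') \in \R^k \times D \mid
  |x_i - x'_i| \le \eps \text{ for } 1 \le i \le n\}\bigr).
\]
Its elements are \emph{classes on $C$ with values in $D$}. Informally,
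such a class assigns to each point $x$ near $C$, continuously, a formal
sum of points of $D$ that are close to $x$ in the first $n$
coordinates. We write $S(C,D)$ when $n$ and $\eps$ are understood. We
will use four properties.

\begin{description}
\item[Germs.] A class on $C$ has a representative on an open
  neighborhood of $C$. Once this is chosen, the class is defined on
  every compact subset of that neighborhood. Two representatives that
  agree on $C$ agree on some neighborhood of $C$.

\item[Gluing.] Classes in $S(C_1,D)$ and $S(C_2,D)$ that agree on
  $C_1 \cap C_2$ are restrictions of a class in $S(C_1 \cup C_2,D)$.
  This follows from the Mayer--Vietoris sequence of open pairs,
  because every neighborhood of $C_1 \cap C_2$ contains the
  intersection of a neighborhood of $C_1$ and a neighborhood of $C_2$.
  The glued class need not be unique.

\item[Intersections.] For supports $Z_1$, $Z_2$, there is an exact
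  Mayer--Vietoris sequence, natural in $C$:
  \begin{multline*}
    \HH^{-1}(C;Z_1) \oplus \HH^{-1}(C;Z_2) \to
    \HH^{-1}(C;Z_1 \cup Z_2) \to \HH^0(C;Z_1 \cap Z_2) \\
    \to \HH^0(C;Z_1) \oplus \HH^0(C;Z_2) \to \HH^0(C;Z_1 \cup Z_2).
  \end{multline*}
  If the first map is surjective, then $\HH^0(C;Z_1 \cap Z_2)$ is thus
  identified with the set of pairs in
  $\HH^0(C;Z_1) \times \HH^0(C;Z_2)$ that agree in
  $\HH^0(C;Z_1 \cup Z_2)$.

\item[Products.] For an interval $\Delta$, let $\theta_\Delta$ be the
  generator of $H^1(\R,\R \diff \Delta)$, and let
  $\theta_t = \theta_{\{t\}}$. By the K\"unneth formula,
  $\xi \mapsto \xi \times \theta_\Delta$ is an isomorphism
  $\HH^j(C;Z) \to \HH^j(C;Z \times \Delta)$ for every $j$. In
  particular $S(C,D) \cong S(C, D \times \Delta)$, and this preserves
  degrees. For every $t \in \Delta$, we have
  $\xi \times \theta_t = \xi \times \theta_\Delta$ in
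  $S(C,D \times \Delta)$.
\end{description}

\section{Sections and retreats}
\label{sec:good}

Let $Y$ be a Mahavier product of length $n$ with last interval $I$. All
we will need in the end is a class of degree one in $S^n_\eps(Y,Y)$ for
every $\eps>0$. The induction requires more. A \emph{grid} is a finite
subset of $I$ that contains the endpoints of $I$.

\begin{definition}
  \label{def:section}
  An \emph{$\eps$-section} of $Y$ over a grid $F$ is a family of
  classes $\sigma_J \in S^n_\eps(Y_J,Y_J)$ of degree one, indexed by
  the intervals $J$ with endpoints in $F$, such that
  $\sigma_J = \sigma_{J'}$ in $S^n_\eps(Y_J,Y_{J'})$ whenever
  $J \subseteq J'$.
\end{definition}

For $s \in F$, we write $\sigma_s$, $\sigma_{\ge s}$ and
$\sigma_{\le s}$ for the classes on $Y_s$, $Y_{\ge s}$ and
$Y_{\le s}$.

\begin{definition}
  \label{def:good}
  A \emph{margin} is a function $\beta$ that assigns a point
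  $\beta(\alpha,\gamma) \in \btw\alpha\gamma^*$ to all
  $\alpha \ne \gamma$ in $I$. An $\eps$-section $\sigma$ over $F$ is
  \emph{$\beta$-admissible} if, for all $\alpha \neq \gamma$ in $F$ and
  every $\alpha' \in \btw\alpha\gamma^*$, there is a class in
  \[
    S^n_\eps\bigl(Y_{\btw{\alpha'}\gamma},
    Y_{\btw{\beta(\alpha,\gamma)}\gamma}\bigr)
  \]
  that equals $\sigma_\gamma$ on $Y_\gamma$. (Here
  $\btw\gamma\gamma=\{\gamma\}$.) We call such a class a
  \emph{retreat}.

  We say that $Y$ is \emph{good} if for every $\eps>0$ there is a
  margin $\beta$ such that $Y$ has a $\beta$-admissible $\eps$-section
  over every grid.
\end{definition}

The domain of a retreat may come arbitrarily close to $Y_\alpha$, while
its values stay at a fixed distance from $Y_\alpha$. It matters that
the margin is chosen before the grid.

\begin{lemma}
  \label{lem:base}
  Every Mahavier product of length $1$ is good.
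\end{lemma}
\begin{proof}
  Here $Y=I$. For any interval $J \subseteq I$, let $\sigma_J$ be the
  pullback of $\theta_0$ along $(x,x') \mapsto x' - c_J(x)$. It is
  supported on the graph of $c_J$ and has degree one. It defines an
  element of $S^1_\eps(C,J)$ whenever all points of $C$ are at distance
  less than $\eps$ from $J$. If $J \subseteq J'$, the linear homotopy
  from $c_J$ to $c_{J'}$ takes its values in $J'$, and stays within
  $\eps$ of the identity near $J$. Hence $\sigma_J=\sigma_{J'}$ in
  $S^1_\eps(J,J')$. Let $\beta(\alpha,\gamma)$ be any point of
  $\btw\alpha\gamma^*$ at distance less than $\eps$ from $\alpha$. The
  class $\sigma_{\btw{\beta(\alpha,\gamma)}\gamma}$ provides the
  retreats.
\end{proof}

\section{Splitting a graph}
\label{sec:split}

The following notation is in force until the end of the proof of
Proposition~\ref{prop:step}. Let $Y$ be a Mahavier product of length
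$n$ with last interval $I$, let $f = [l,h] \colon I' \multimap I$ be an
interval map, and let
\[
  X = \{(y,t) \in Y \times I' \mid y_n \in f(t)\}
\]
be the resulting Mahavier product of length $n+1$. Thus
$X_t = Y_{f(t)} \times \{t\}$. We fix $\eps>0$, and $S$ stands for
$S^n_\eps$, so that no closeness is required in the coordinate $t$. A
class on $C \subseteq \R^n$ is also regarded as a class on every
compact subset of $C \times \R$, by pullback along the projection.

For an interval $\Delta \subseteq I'$, $X_\Delta$ is the intersection
of
\[
  E^+_\Delta = \{(y,t) \in Y \times \Delta \mid y_n \ge l(t)\}
  \quad\text{and}\quad
  E^-_\Delta = \{(y,t) \in Y \times \Delta \mid y_n \le h(t)\}.
\]
It is also included in $Y_K \times \Delta$, where $K=f[\Delta]$. For
every compact $C \subseteq \R^{n+1}$, enlargement and the isomorphism
$S(C,Y_K \times \Delta) \cong S(C,Y_K)$ therefore give a map
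\begin{equation}
  \label{eq:split}
  S(C,X_\Delta) \to
  S(C,E^+_\Delta) \times S(C,Y_K) \times S(C,E^-_\Delta).
\end{equation}

\begin{lemma}
  \label{lem:split}
  The map \eqref{eq:split} has a left inverse $\Phi_\Delta$ that
  commutes with restriction in $C$.
\end{lemma}
\begin{proof}
  Write $K=[\kappa,\kappa']$, and pick $a,b \in \Delta$ with
  $l(a)=\kappa$ and $h(b)=\kappa'$. We have
  \[
    Y_{\ge\kappa} \times \{a\} \subseteq E^+_\Delta \subseteq
    Y_{\ge\kappa} \times \Delta,
    \qquad
    Y_{\le\kappa'} \times \{b\} \subseteq E^-_\Delta \subseteq
    Y_{\le\kappa'} \times \Delta.
  \]
  Hence the map
  $\pi^+ \colon S(C,E^+_\Delta) \to S(C,Y_{\ge\kappa}\times\Delta)
  \cong S(C,Y_{\ge\kappa})$ has the right inverse
  $\xi \mapsto \xi \times \theta_a$. Similarly,
  $\pi^- \colon S(C,E^-_\Delta) \to S(C,Y_{\le\kappa'})$ has the right
  inverse $\xi \mapsto \xi \times \theta_b$. For the same reason, the
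  corresponding maps on $\HH^{-1}$ are surjective.

  Let $D = E^+_\Delta \cap (Y_K \times \Delta)$. Since
  $\kappa \le l \le h \le \kappa'$ on $\Delta$,
  \[
    E^+_\Delta \cup (Y_K \times \Delta) = Y_{\ge\kappa} \times \Delta,
    \qquad D \cup E^-_\Delta = Y_{\le\kappa'} \times \Delta,
    \qquad D \cap E^-_\Delta = X_\Delta.
  \]
  We apply the intersection property to $E^+_\Delta$ and
  $Y_K \times \Delta$, and then to $D$ and $E^-_\Delta$. It shows that
  \eqref{eq:split} is a bijection onto the set of triples
  $(\xi^+,\xi^0,\xi^-)$ such that $\pi^+\xi^+ = \xi^0$ in
  $S(C,Y_{\ge\kappa})$ and $\pi^-\xi^- = \xi^0$ in
  $S(C,Y_{\le\kappa'})$. The map that sends an arbitrary triple to
  \[
    \bigl(\xi^+ + (\xi^0 - \pi^+\xi^+) \times \theta_a,\ \ \xi^0,\ \
    \xi^- + (\xi^0 - \pi^-\xi^-) \times \theta_b\bigr)
  \]
  is a retraction onto that set. We compose it with the inverse of the
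  bijection. All these maps commute with restriction.
\end{proof}

\section{Crossing an epigraph}
\label{sec:epi}

We now assume that $Y$ is good, and we fix a margin $\beta$ as in
Definition~\ref{def:good}, for $\eps/2$. An \emph{admissible section}
will mean a $\beta$-admissible $\eps/2$-section $\sigma$ of $Y$ over
some grid $F$. By enlargement, its classes and retreats lie in the
groups $S=S^n_\eps$. When $l(t) \in F$, we let
\[
  e_t = \sigma_{\ge l(t)} \times \theta_t .
\]
This is a class on $Y_{\ge l(t)}$, with values in $E^+_\Delta$ for
every interval $\Delta \ni t$. We fix a representative of it, so that
$e_t$ is defined on $Y_{\ge l(t)-\delta}$ for some $\delta>0$.

\begin{lemma}
  \label{lem:tools}
  Let $\sigma$ be an admissible section over $F$.
  \begin{enumerate}
  \item Let $u \le v$ in $I'$ and $L = \sup_{[u,v]} l$, and assume
    that $l(u), l(v), L \in F$. Then $e_u = e_v$ on $Y_{\ge L}$, as
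    classes with values in $E^+_{[u,v]}$. Hence they agree on
    $Y_{\ge L-\delta}$ for some $\delta>0$.
  \item For every $s \in I$ there is a $\rho>0$, independent of $F$
    and $\sigma$, such that if $s \in F$, then $\sigma_{\ge s}$ extends
    to a class in $S(Y_{\ge s-\rho}, Y_{\ge s})$.
  \item If $\mu<\nu$ are in $F$ and $\mu < \mu_0 \le \nu$, then
    $\sigma_{\ge\nu}$ extends to a class in
    $S(Y_{\ge\mu_0}, Y_{\ge\beta(\mu,\nu)})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. On $Y_{\ge L}$, we have $e_u = \sigma_{\ge L} \times \theta_u$ and
  $e_v = \sigma_{\ge L} \times \theta_v$. Since
  $Y_{\ge L} \times [u,v] \subseteq E^+_{[u,v]}$, both are equal to
  $\sigma_{\ge L} \times \theta_{[u,v]}$.

  2. By Lemma~\ref{lem:retract} and Tietze's theorem, there is a
  continuous map $r \colon \R^n \to \R^n$ that retracts $Y$ onto
  $Y_{\ge s}$. Choose $\rho>0$ such that $\|r(y)-y\| < \eps/2$ on
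  $Y_{\ge s-\rho}$. Represent
  $\sigma_{\ge s} \in S^n_{\eps/2}(Y_{\ge s},Y_{\ge s})$ on an open set
  $U$. The open set $U' = \{y \in r^{-1}(U) \mid \|r(y)-y\|<\eps/2\}$
  contains $Y_{\ge s-\rho}$. Pulling back to $U'$ along
  $(y,y') \mapsto (r(y),y')$ gives a class in
  $S^n_\eps(Y_{\ge s-\rho},Y_{\ge s})$. Near $Y_{\ge s}$, the linear
  homotopy from $r$ to the identity stays in $U$ and moves points by
  less than $\eps/2$. So this class equals $\sigma_{\ge s}$ in
  $S^n_\eps(Y_{\ge s},Y_{\ge s})$.

  3. Glue a retreat on $Y_{[\mu_0,\nu]}$ to $\sigma_{\ge\nu}$ along
  $Y_\nu$.
\end{proof}

Item~1 lets us switch from $e_u$ to $e_v$ over any point where $l$ is
close enough to $L$. How close depends on $\sigma$, hence on the grid.
We must therefore fix the grid without knowing where the switch will
take place, and items~2 and~3 are what makes this possible.

\begin{proposition}
  \label{prop:epi}
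  For every interval $\Delta=[p,q] \subseteq I'$, there is a finite set
  $F^+_\Delta \subseteq I$, containing $l(p)$ and $l(q)$, with the
  following property. For every admissible section over a grid that
  contains $F^+_\Delta$, some class in $S(X_\Delta,E^+_\Delta)$ equals
  $e_p$ on $X_p$ and $e_q$ on $X_q$.
\end{proposition}
\begin{proof}
  Given an admissible section, a \emph{passage to $t \in \Delta$} is a
  class in $S(X_{[p,t]},E^+_\Delta)$ that equals $e_p$ on $X_p$. It
  \emph{ends with} a class $e$ if it equals $e$ on $X_t$. The gluing
  and germ properties give two rules.
  \begin{enumerate}
  \item[(a)] If a passage to $t$ ends with $e$, $t \le t'$, and $e$ is
    defined on $X_{[t,t']}$, then some passage to $t'$ ends with $e$.
  \item[(b)] If a passage to $u$ ends with $e_u$, then for every
    $t \in \Delta$ close enough to $u$, on either side, some passage to
    $t$ ends with $e_u$.
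  \end{enumerate}
  Call $u \in \Delta$ \emph{reachable} if there is a finite set
  $F_u \subseteq I$, containing $l(p)$ and $l(u)$, such that for every
  admissible section over a grid containing $F_u$, some passage to $u$
  ends with $e_u$. Clearly $p$ is reachable. Call $u$ a \emph{record}
  if $l(u) = \min_{[p,u]} l$.

  We claim that every record is reachable. Suppose not, and let $w$ be
  the infimum of the unreachable records.

  \medskip\noindent\emph{Step 1: $w$ is an unreachable record.}
  Otherwise, there are unreachable records $v_i > w$ that converge to
  $w$. For every $t \in [p,w]$, we have
  $l(w) \le \liminf_i l(v_i) \le l(t)$. So $w$ is a record, and must
  then be reachable. Let $\rho$ be given by
  Lemma~\ref{lem:tools}(2) for $s=l(w)$. Choose $v=v_i$ with
  $l(v) > l(w)-\rho$, and let $L = \sup_{[w,v]} l$.

  Consider an admissible section over a grid containing $F_w$, $l(v)$
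  and $L$. Extend $\sigma_{\ge l(w)}$ to
  $\lambda \in S(Y_{\ge l(w)-\rho},Y_{\ge l(w)})$, and let
  $e = \lambda \times \theta_w$. Since $l \ge l(v)$ on $[w,v]$, both
  $e$ and $e_v$ are defined on $X_{[w,v]}$. The class $e$ equals $e_w$
  on $Y_{\ge l(w)}$, in particular on $X_w$. By
  Lemma~\ref{lem:tools}(1), it equals $e_v$ on $Y_{\ge L}$, hence on
  some $Y_{\ge L-\delta}$, hence on $X_t$ for some $t \in [w,v]$. We
  start from a passage to $w$ that ends with $e_w$, and we apply (a)
  with $e$ on $[w,t]$, then with $e_v$ on $[t,v]$. This shows that $v$
  is reachable, a contradiction.

  \medskip\noindent\emph{Step 2: $w$ is reachable.}
  By Step~1, $w>p$. All records below $w$ are reachable. Now let
  $L = \sup_{[p,w]} l$. Since $l(w) \le l(p)$, there are points
  $t_i \in [p,w)$ with $l(t_i) \to L$, and we may assume that they
  converge to some $c \le w$. It suffices to find a record $u<w$ and a
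  finite set $F' \supseteq F_u$ such that:
  \begin{quote}
    $(*)$ for every admissible section over a grid containing $F'$,
    and for all large enough $i$, some passage to $t_i$ ends with
    $e_u$.
  \end{quote}
  Indeed, let the grid also contain $l(w)$ and $\sup_{[u,w]} l$. The
  latter is at most $L$, so Lemma~\ref{lem:tools}(1) gives $e_u=e_w$ on
  $X_{t_i}$ for large $i$. Since $w$ is a record, $e_w$ is defined on
  $X_{[t_i,w]}$, and (a) gives a passage to $w$ that ends with $e_w$.

  Suppose first that $l$ attains its infimum over
  $[p,c] \diff \{w\}$, at a point $u$. Then $u$ is a record below $w$,
  and we take $F'=F_u$. If $u=c$, then $(*)$ follows from (b). If
  $u<c$, then for each $\delta>0$ and all large $i$, we have $t_i>u$
  and $l > l(u)-\delta$ on $[u,t_i]$. This is clear when $c=w$, and
  follows from lower semicontinuity at $c$ when $c<w$. Thus $e_u$ is
  defined on $X_{[u,t_i]}$ for large $i$, and $(*)$ follows from (a).

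  In the remaining case, $c=w$ and $\mu = \inf_{[p,w)} l$ is not
  attained. In particular $\mu < L$, and we choose $\nu$ with
  $\mu<\nu<L$. Since $\min_{[p,t_i]} l$ tends to $\mu$, there is an
  index $j$ such that
  \[
    l(t_j)>\nu \quad\text{and}\quad
    \min\nolimits_{[p,t_j]} l \le \beta(\mu,\nu).
  \]
  Let $u \in [p,t_j]$ attain this minimum. It is a record below $w$,
  and we take $F' = F_u \cup \{\mu,\nu\}$. Consider an admissible
  section over a grid containing $F'$. By (a), some passage to $t_j$
  ends with $e_u$. Let $i$ be so large that $t_i>t_j$ and
  $l(t_i)>\nu$. The number $\mu_0 = \min(\nu, \min_{[t_j,t_i]} l)$ is
  strictly larger than $\mu$. By Lemma~\ref{lem:tools}(3),
  $\sigma_{\ge\nu}$ extends to a class
  $\lambda \in S(Y_{\ge\mu_0},Y_{\ge\beta(\mu,\nu)})$. The class
  $\lambda \times \theta_u$ is defined on $X_{[t_j,t_i]}$, and has
  values in $E^+_\Delta$ because $l(u) \le \beta(\mu,\nu)$. It equals
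  $e_u$ on $Y_{\ge\nu}$, hence on both $X_{t_j}$ and $X_{t_i}$. Now
  $(*)$ follows from (a).

  \medskip Steps 1 and 2 contradict each other, which proves the claim.
  Let $m$ be a point where $l$ is least on $\Delta$. It is a record,
  so we obtain a class on $X_{[p,m]}$ that equals $e_p$ on $X_p$ and
  $e_m$ on $X_m$. The same argument, with the order of $I'$ reversed,
  gives a class on $X_{[m,q]}$ that equals $e_m$ on $X_m$ and $e_q$ on
  $X_q$. We let $F^+_\Delta$ be the union of the two finite sets
  involved, and we glue the two classes.
\end{proof}

Definition~\ref{def:good} is invariant under reversing the order of
$I$. Lemma~\ref{lem:tools} and Proposition~\ref{prop:epi} therefore
have mirror images, which concern $h$, the sets $E^-_\Delta$, the
classes $e^-_t = \sigma_{\le h(t)} \times \theta_t$, and finite sets
$F^-_\Delta$.

\section{Mahavier products are good}
\label{sec:induction}

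We keep the assumptions of Section~\ref{sec:epi}. When $l(t)$ and
$h(t)$ are in the grid of $\sigma$, let
\[
  \tau_t = \sigma_{f(t)} \times \theta_t \in S(X_t,X_t).
\]
This class has degree one. For $t \in \Delta$, its image under
\eqref{eq:split} is $(e_t,\sigma_{f(t)},e^-_t)$. By
Lemma~\ref{lem:split}, we obtain the following for classes on a compact
set that contains $X_t$:
\begin{equation}
  \label{eq:ends}
  \text{if } (\xi^+,\xi^0,\xi^-) = (e_t,\sigma_{f(t)},e^-_t)
  \text{ on } X_t, \text{ then }
  \Phi_\Delta(\xi^+,\xi^0,\xi^-) = \tau_t \text{ on } X_t.
\end{equation}

\begin{lemma}
  \label{lem:edge}
  For every interval $\Delta=[p,q] \subseteq I'$ there is a finite set
  $F_\Delta \subseteq I$ such that, for every admissible section over a
  grid containing $F_\Delta$, some class in $S(X_\Delta,X_\Delta)$
  equals $\tau_p$ on $X_p$ and $\tau_q$ on $X_q$.
\end{lemma}
\begin{proof}
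  Let $F_\Delta$ consist of $F^+_\Delta$, $F^-_\Delta$ and the
  endpoints of $K=f[\Delta]$. Let $\xi^+$ and $\xi^-$ be given by
  Proposition~\ref{prop:epi} and its mirror image. The class
  $\Phi_\Delta(\xi^+,\sigma_K,\xi^-)$ is as required, by
  \eqref{eq:ends}.
\end{proof}

\begin{lemma}
  \label{lem:retreat}
  For all $\alpha \ne q$ in $I'$, there are a point
  $p \in \btw\alpha q^*$ and a finite set $F_{\alpha,q} \subseteq I$
  with the following property. For every admissible section over a grid
  containing $F_{\alpha,q}$, and every $\alpha' \in \btw\alpha q^*$,
  some class in $S(X_{\btw{\alpha'}q}, X_{\btw pq})$ equals $\tau_q$ on
  $X_q$.
\end{lemma}
\begin{proof}
  By symmetry we assume $\alpha<q$. Let $\mu = \inf_{(\alpha,q]} l$. If
  $\mu$ is attained, let $a \in (\alpha,q]$ attain it, and let
  $\nu=\mu$. Otherwise, choose $\nu$ with $\mu<\nu<l(q)$, and then
  $a \in (\alpha,q]$ with $l(a) \le \beta(\mu,\nu)$. Define
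  $\mu' = \sup_{(\alpha,q]} h$, $\nu'$ and $b$ from $h$ in the mirror
  way. In all cases,
  \[
    l(a) \le \nu \le l(q) \le h(q) \le \nu' \le h(b).
  \]
  Let $p=\min(a,b)$, $\Delta=[p,q]$ and $K=f[\Delta]$, so that
  $[l(a),h(b)] \subseteq K$. Let $L=\sup_{[a,q]} l$, and choose points
  $t_i \in [a,q]$ that converge to some $c$, with $l(t_i) \to L$. We
  let $F_{\alpha,q}$ consist of $\mu$, $\nu$, $l(a)$,
  $\sup_{[a,c]} l$, the elements of $F^+_{[c,q]}$, and the mirror data
  obtained from $h$.

  Fix an admissible section over a grid containing $F_{\alpha,q}$. We
  may assume $\alpha < \alpha' \le p$, since the other cases follow by
  restriction. Let $\mu_0 = \min(\nu,\min_{[\alpha',q]} l)$. Then
  $\mu_0=\nu$ if $\mu$ is attained, and $\mu<\mu_0\le\nu$ otherwise. By
  \eqref{eq:ends}, it suffices to build classes $\xi^+$, $\xi^0$,
  $\xi^-$ on $X_{[\alpha',q]}$, with values in $E^+_\Delta$, $Y_K$,
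  $E^-_\Delta$, that equal $e_q$, $\sigma_{f(q)}$, $e^-_q$ on $X_q$.

  For $\xi^0$, we start from $\sigma_{[\nu,\nu']}$. If $\mu$ is not
  attained, we glue to it a retreat in
  $S(Y_{[\mu_0,\nu]},Y_{[\beta(\mu,\nu),\nu]})$. If $\mu'$ is not
  attained, we do the same at the other end. The result has values in
  $Y_{[l(a),h(b)]} \subseteq Y_K$. It is defined on $Y_{f(t)}$ for all
  $t \in [\alpha',q]$, hence on $X_{[\alpha',q]}$, and it equals
  $\sigma_{f(q)}$ on $X_q$.

  For $\xi^+$, Proposition~\ref{prop:epi} gives a class $\zeta$ on
  $X_{[c,q]}$, with values in $E^+_\Delta$, that equals $e_c$ on $X_c$
  and $e_q$ on $X_q$. For large $i$, a representative of $\zeta$ is
  defined on $X_{[t_i,q]}$ and equals $e_c$ on $X_{t_i}$. Since
  $L \ge \sup_{[a,c]} l$, Lemma~\ref{lem:tools}(1) also gives $e_c=e_a$
  on $X_{t_i}$ for large $i$. It remains to glue $\zeta$ to a class on
  $X_{[\alpha',t_i]}$ that equals $e_a$ on $X_{t_i}$. If $\mu$ is
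  attained, $e_a$ itself is such a class. Otherwise we use
  $\lambda \times \theta_a$, where
  $\lambda \in S(Y_{\ge\mu_0},Y_{\ge\beta(\mu,\nu)})$ extends
  $\sigma_{\ge\nu}$ as in Lemma~\ref{lem:tools}(3). This class has
  values in $E^+_\Delta$, and equals $e_a$ on $Y_{\ge\nu}$. Since
  $L \ge l(q)>\nu$, it equals $e_a$ on $X_{t_i}$ for large $i$.

  The construction of $\xi^-$ is the mirror image of that of $\xi^+$.
\end{proof}

\begin{proposition}
  \label{prop:step}
  If $Y$ is good, then so is $X$.
\end{proposition}
\begin{proof}
  Recall that $\eps>0$ is arbitrary. For $\alpha\ne\gamma$ in $I'$,
  choose $q(\alpha,\gamma) \in \btw\alpha\gamma^*$ at distance less
  than $\eps$ from $\alpha$. Let $\beta'(\alpha,\gamma)$ be the point
  $p$ that Lemma~\ref{lem:retreat} associates with $\alpha$ and
  $q(\alpha,\gamma)$. This defines a margin $\beta'$ on $I'$.

  Let $G$ be a grid of $I'$. Choose a grid
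  $G'=\{v_0<\cdots<v_N\} \supseteq G$ whose consecutive points are less
  than $\eps$ apart, and which contains $q(\alpha,\gamma)$ for all
  $\alpha\ne\gamma$ in $G$. Since $Y$ is good, it has an admissible
  section over a grid that contains all the points $l(v_i)$ and
  $h(v_i)$, all the sets $F_{[v_i,v_{i+1}]}$, and all the sets
  $F_{\alpha,q(\alpha,\gamma)}$ for $\alpha\ne\gamma$ in $G$. We obtain
  the classes $\tau_{v_i}$, classes $\tau_{[v_i,v_{i+1}]}$ from
  Lemma~\ref{lem:edge}, and the classes of Lemma~\ref{lem:retreat}.

  If $C$ and $D$ are compact subsets of $\R^n \times J$, where $J$ is
  an interval of length less than $\eps$, then
  $S^n_\eps(C,D) = S^{n+1}_\eps(C,D)$, because the two supports
  coincide over a neighborhood of $C$. Hence the classes just obtained,
  and the equalities between them, can be read in the groups
  $S^{n+1}_\eps$. We work in those groups from now on.

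  We define $\tau_{[v_i,v_j]}$ for $j-i \ge 2$ by induction on $j-i$,
  so that $\tau_J=\tau_{J'}$ in $S^{n+1}_\eps(X_J,X_{J'})$ whenever
  $J \subseteq J'$. The classes $\tau_{[v_i,v_{j-1}]}$ and
  $\tau_{[v_{i+1},v_j]}$ both equal $\tau_{[v_{i+1},v_{j-1}]}$ on the
  intersection of their domains, so we can glue them to a class with
  values in $X_{[v_i,v_j]}$. Compatibility is preserved, since every
  proper subinterval of $[v_i,v_j]$ with endpoints in $G'$ lies in
  $[v_i,v_{j-1}]$ or in $[v_{i+1},v_j]$. Each $\tau_J$ has degree one,
  because the classes $\tau_{v_i}$ do and $X_J$ is connected. Keeping
  only the intervals with endpoints in $G$, we have an $\eps$-section
  of $X$ over $G$.

  Finally, let $\alpha\ne\gamma$ in $G$, and $q=q(\alpha,\gamma)$. For
  $\alpha' \in \btw\alpha q^*$, we glue the class of
  Lemma~\ref{lem:retreat} to $\tau_{\btw q\gamma}$ along $X_q$. This
  gives a class on $X_{\btw{\alpha'}\gamma}$, with values in
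  $X_{\btw{\beta'(\alpha,\gamma)}\gamma}$, that equals $\tau_\gamma$ on
  $X_\gamma$. The other values of $\alpha'$ follow by restriction. So
  the section is $\beta'$-admissible.
\end{proof}

Lemma~\ref{lem:base} and Proposition~\ref{prop:step} give the
following, by induction on the length.

\begin{theorem}
  \label{thm:good}
  Every Mahavier product $Y$ is good. In particular, if $Y$ has length
  $n$, then $S^n_\eps(Y,Y)$ contains a class of degree one for every
  $\eps>0$.
\end{theorem}

\section{Fixed points}
\label{sec:fix}

Theorem~\ref{thm:good} controls finitely many coordinates. We need no
closeness in the others, and each of them can be obtained by solving
one scalar equation.

\begin{lemma}
  \label{lem:eq}
  Let $f=[l,h] \colon I' \multimap I$ be an interval map with
  $f[I']=I$. There are continuous maps
  $\varphi,\psi \colon \R^2 \to \R$ and a number $R>0$ such that:
  \begin{enumerate}
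  \item if $t \in I'$ and $\varphi(s,t)=0$, then $s \in f(t)$; and
    $\varphi(s,t)$ has the sign of $s$ when $|s|>R$;
  \item if $s \in I$ and $\psi(s,t)=0$, then $t \in I'$ and
    $s \in f(t)$; and $\psi(s,t)$ has the sign of $t$ when $|t|>R$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $R$ with $I \cup I' \subseteq [-R,R]$. For $t \in I'$, let
  $\varphi(s,t)$ be the distance from $(s,t)$ to the graph of $f$, with
  a plus sign if $s>h(t)$ and a minus sign if $s<l(t)$. Both conditions
  are open, so $\varphi$ is continuous. We extend it by
  $\varphi(s,t) = \varphi(s,c_{I'}(t))$.

  Pick $a,b \in I'$ with $I=[l(a),h(b)]$. Then
  $\varphi(s,b) \le 0 \le \varphi(s,a)$ for all $s \in I$. Let
  $J=\btw ab$, and let $\omega=1$ if $b \le a$, $\omega=-1$ otherwise.
  Define
  \[
    \psi(s,t) = \omega\,\varphi(c_I(s),c_J(t)) + t - c_J(t).
  \]
  This is negative for $t<\min J$ and positive for $t>\max J$, and it
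  equals $\omega\,\varphi(s,t)$ on $I \times J$.
\end{proof}

\begin{lemma}
  \label{lem:add}
  Let $Z \subseteq \R^k \times \R^m$ be a support, and let
  $\xi \in H^0(U;Z)$ have degree one at all points. Let
  $\chi \colon \R^m \times \R \to \R$ be continuous, and assume that
  $\chi(x',z)$ has the sign of $z$ whenever $|z|>R$. Then $H^0(U;Z')$
  contains a class of degree one at all points, where
  \[
    Z' = \{(x,x',z) \mid (x,x') \in Z,\ \chi(x',z)=0\}
    \subseteq \R^k \times \R^{m+1}.
  \]
\end{lemma}
\begin{proof}
  Pull back $\xi \times \theta_0$ along
  $(x,x',z) \mapsto (x,x',\chi(x',z))$. The linear homotopy from
  $\chi(x',z)$ to $z$ does not vanish when $|z|>R$. So, after
  enlargement to the support $Z \times [-R,R]$, the pullback equals
  $\xi \times \theta_{[-R,R]}$, which has degree one.
\end{proof}

Now let $X$ be a product of any family of limits of interval systems.
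By Lemma~\ref{lem:surj}, we assume that the systems are surjective. Let
$A$ be the disjoint union of their index sets, so that $X$ is a closed
subset of $Q=\prod_{k \in A} I_k$. A \emph{window} is a non-empty
finite set $W \subseteq A$ that meets the index set of each system in a
set of consecutive integers, possibly empty. The windows are directed
by inclusion and cover $A$. Let $X_W \subseteq \R^W$ be the product of
the Mahavier products cut out by $W$, and let $\pi_W$ denote projection
to $\R^W$. A point $x \in Q$ is in $X$ if and only if
$\pi_W(x) \in X_W$ for every window $W$.

\begin{proposition}
  \label{prop:coinc}
  For every window $W$ and every $\eps>0$, there is an open
  neighborhood $U$ of $X_W$ with the following property. For every
  retract $T$ of $\R^W$ included in $U$, and every continuous map
  $G \colon X \to T$, there is a point $x \in X$ such that
  $\|G(x)-\pi_W(x)\| \le \eps$.
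\end{proposition}
\begin{proof}
  We take the cross product of the classes that Theorem~\ref{thm:good}
  gives for the factors of $X_W$. This is a class of degree one on some
  open neighborhood $U$ of $X_W$, with support $Z_W$, where for each
  window $V \supseteq W$ we write
  \[
    Z_V = \{(x,x') \in \R^W \times X_V \mid
    \|x-\pi_W(x')\| \le \eps\}.
  \]
  We claim that $H^0(U;Z_V)$ contains a class $\xi_V$ of degree one for
  every such $V$. One can go from $W$ to $V$ through windows, adding
  one index $k$ at a time. We apply Lemma~\ref{lem:add} at each step,
  and enlarge the support. If $k+1$ is already present, we use
  $\chi(x',z)=\varphi(z,x'_{k+1})$, with $\varphi$ given by
  Lemma~\ref{lem:eq} for $f_k$. If $k-1$ is already present, we use
  $\chi(x',z)=\psi(x'_{k-1},z)$, with $\psi$ given for $f_{k-1}$. If
  $k$ is the first index taken from its system, we use
  $\chi(x',z)=z-\min I_k$. This proves the claim.

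  By Tietze's theorem, and since $T$ is a retract of $\R^W$, $G$
  extends to a continuous map $\overline G \colon Q \to T$. Define
  $\iota \colon \R^V \to Q$ by $\iota(x')_k = c_{I_k}(x'_k)$ for
  $k \in V$, and $\iota(x')_k=\min I_k$ otherwise. Let
  $B=\prod_{k\in V} I_k$. The formula
  $\Gamma_r(x') = (\overline G(\iota(rx')),x')$, $r \in [0,1]$, defines
  a homotopy of maps of pairs
  \[
    (\R^V,\R^V \diff B) \to
    \bigl(U \times \R^V, (U \times \R^V) \diff Z_V\bigr).
  \]
  We have $\Gamma_0^*\xi_V \neq 0$ by definition of the degree, so
  $\Gamma_1^*\xi_V \neq 0$. The image of $\Gamma_1$ must therefore meet
  $Z_V$. If $\Gamma_1(x') \in Z_V$, then $\iota(x')$ belongs to
  \[
    \{x \in Q \mid \pi_V(x) \in X_V,\
    \|\overline G(x)-\pi_W(x)\| \le \eps\}.
  \]
  These sets are thus non-empty. They are closed in the compact space
  $Q$ and decrease as $V$ grows. Any point of their intersection is as
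  required.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $X$ be a product of any family of limits of interval systems.
  Then $X$ and the cone over $X$ have the fixed point property.
\end{theorem}
\begin{proof}
  We may assume that the family is non-empty. By
  Lemma~\ref{lem:retract}(2), applied to each factor, every $X_W$ is
  the intersection of a decreasing sequence of compact retracts of
  $\R^W$.

  Let $g \colon X \to X$ be continuous. Given $W$ and $\eps$, let $U$
  be as in Proposition~\ref{prop:coinc}, and choose a retract $T$ of
  $\R^W$ with $X_W \subseteq T \subseteq U$. Taking $G=\pi_W \circ g$,
  we see that the closed set
  $\{x \in X \mid \|\pi_W(g(x))-\pi_W(x)\| \le \eps\}$ is non-empty.
  These sets form a filtered family as $W$ and $\eps$ vary. By
  compactness they have a common point, which is fixed by $g$.

  The cone is the quotient of $X \times [0,1]$ that collapses
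  $X \times \{1\}$ to a vertex. Let $g$ be a continuous self-map of the
  cone that does not fix the vertex. Write the image of the class of
  $(x,t)$ as the class of $(g_1(x,t),g_2(x,t))$, where $g_2$ is
  continuous, and $g_1$ is defined and continuous where $g_2<1$. On
  $X \times \{1\}$, $g_2$ is a constant less than $1$. By compactness,
  there is an $\eta>0$ such that $|g_2(x,t)-t| \le \eta$ implies that
  $(x,t)$ lies in the closed set $C=\{g_2 \le 1-\eta\}$.

  The space $X \times [0,1]$ is again a product of limits of interval
  systems. Given $W$ and $\eps \le \eta$, let $U$ be the neighborhood
  of $X_W \times [0,1]$ given by Proposition~\ref{prop:coinc}. Choose a
  retract $T \supseteq X_W$ of $\R^W$ with
  $T \times [0,1] \subseteq U$, and extend $\pi_W \circ g_1$ from $C$
  to a continuous map $G_1 \colon X \times [0,1] \to T$. The
  proposition, applied to $(G_1,g_2)$, shows that
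  \[
    \{(x,t) \in C \mid \|\pi_W(g_1(x,t))-\pi_W(x)\| \le \eps,\
    |g_2(x,t)-t| \le \eps\}
  \]
  is non-empty. As before, these sets have a common point, whose class
  is fixed by $g$.
\end{proof}

Taking a single system, indexed by the positive integers, by the
negative integers, or by $\mathbb Z$, we obtain the following.

\begin{corollary}
  \label{cor:main}
  Let $f_k$, $k \ge 1$, be upper semicontinuous set-valued functions on
  $[0,1]$. If every $f_k$ is interval-valued, or if every $f_k^{-1}$ is
  interval-valued, then their inverse limit has the fixed point
  property. The same holds for inverse limits indexed by $\mathbb Z$.
\end{corollary}

A retraction of a space induces a retraction of its cone, and the fixed
point property passes to retracts. Theorem~\ref{thm:main} therefore
also restricts the continua that can be represented in this way.

\begin{corollary}
  Kinoshita's contractible continuum \cite{Kinoshita}, Bellamy's
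  tree-like continuum \cite{Bellamy}, and Illanes' tree-like continuum
  whose cone lacks the fixed point property \cite{Illanes} are not
  retracts of products of limits of interval systems.
\end{corollary}

\begin{remark}
  Connectedness of the values is needed in Corollary~\ref{cor:main}:
  with $f_k(t)=\{0,1\}$, the limit is the Cantor set. The factor spaces
  cannot be replaced by trees either, even for single-valued bonding
  maps, because of Bellamy's example.
\end{remark}

\section{Conclusion}
\label{sec:conc}

The theorems of Hamilton and Dyer remain true when the bonding maps are
replaced by arbitrary upper semicontinuous interval-valued functions.
We leave two questions open.
\begin{enumerate}
\item Does every upper semicontinuous set-valued self-map of a limit of
  an interval system, with non-empty compact acyclic values, have a
  fixed point? The proof of Proposition~\ref{prop:coinc} extends $G$ by
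  Tietze's theorem, and so uses that $G$ is single-valued.
\item Does Corollary~\ref{cor:main} hold if we only assume that, for
  each $k$, one of $f_k$ and $f_k^{-1}$ is interval-valued? Our
  induction requires the same direction for all $k$.
\end{enumerate}

\end{document}
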